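# Short elementary proofs of two real-rootedness theorems for $w$-polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Liu recently proved two conjectures of Brenti, Royle and Wagner: the $w$-polynomial of a cycle of length at least five has only real zeros, and real-rootedness of $w$-polynomials is preserved by gluing graphs along a clique. We give short, self-contained proofs of both theorems, including the multiplicities of the zeros for cycles. The first proof rests on the mean value theorem. The second rests on the convexity of a disc.

## 1. Introduction

Let $G$ be a simple graph with $n$ vertices and chromatic polynomial $P(G;q)$. Its *$w$-polynomial* [1] is the polynomial of degree at most $n$ defined by

$$\sum_{q\ge0}P(G;q)x^q=\frac{w(G;x)}{(1-x)^{n+1}}. \tag{1}$$

The following are the two main theorems of Tang and Liu [3]. They settle Conjecture 6.7 and the $w$-assertion of Conjecture 6.5 of Brenti, Royle and Wagner [2].

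**Theorem A.** *For $n\ge5$, the polynomial $w(C_n;x)$ has only real zeros. More precisely:*

1. $w(C_5;x)=30x^3(1+x)^2$.
2. *If $n\ge6$ is even, then $0$ has multiplicity two and the other $n-2$ zeros are simple and negative.*
3. *If $n\ge7$ is odd, then $0$ has multiplicity three and the other $n-3$ zeros are simple and negative.*

**Theorem B.** *Suppose that $G\cap H=K_m$ for some $m\ge0$. If $w(G;x)$ and $w(H;x)$ have only real zeros, then so does $w(G\cup H;x)$.*

### Previous proofs

The only earlier proof of Theorem A that I know is in [3]. It applies a Möbius transformation to the Eulerian polynomials and shows by induction that the resulting polynomials oscillate beyond $\pm1$. The inductive step needs a reverse Bernstein-type inequality, proved by counting zeros of trigonometric polynomials, and an analysis of intervals of monotonicity.

For Theorem B, the following is known.

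- The case $m=0$ follows from Wagner's theorem on Hadamard products [4]. Brändén, Ferroni and Jochemko [5] reproved that theorem using a binomial identity and multivariate stable polynomials.
- Tang and Liu [3] treat all $m$. They pass to $\sigma$-polynomials and derive a formula for a weighted "diamond product". They then use Laguerre polynomials, polarization and a theorem of Borcea and Brändén on stability preservers. Real-rootedness of that product also follows from an earlier theorem of Brändén [6, Theorem 3.11].
- Cheng and Xin [7, Theorem 1.1] proved a weighted version of Wagner's theorem, which implies Theorem B when the weight is $m+1$. Their deduction is short, but it uses as a black box the Brändén–Ottergren classification of multiplier sequences for generalized Laguerre bases [8]. Their second proof uses the diamond product and [6].

### What is new

The contribution is the two proofs. Neither invokes a theorem on stability, interlacing or multiplier sequences.

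For Theorem A, we normalize the Eulerian polynomials so that their recurrence becomes $g_{n+1}=(xg_n)'$, and we work only on $[0,1]$. The mean value theorem then preserves oscillation beyond $\pm1$ in one line. This replaces Lemmas 3.1–3.4 and Theorem 3.5 of [3].

For Theorem B, we show that $w(G\cup H;z)$ is obtained from the generating function of $H$ by taking one directional derivative for each linear factor of $w(G;x)/x^m$. This is identity (9). Each derivative preserves a zero-free half-plane. No $\sigma$-polynomials or diamond products are needed.

Some ingredients are borrowed. Formula (3) and the two test points for $n=6$ are from [3]. Lemma 2 is Laguerre's classical polar-derivative argument, applied to a rational function in the spirit of Bôcher and Walsh. Taking one derivative per factor is modelled on the standard proof of Grace's apolarity theorem. See [9] for these classical ideas. Homogeneous coordinates are also used for Hadamard products in [5] and [10].

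## 2. Cycles

The Eulerian polynomials are defined for $n\ge1$ by

$$\sum_{k\ge1}k^nx^{k-1}=\frac{A_n(x)}{(1-x)^{n+1}}. \tag{2}$$

We use the standard facts that $A_n$ is monic of degree $n-1$, has positive coefficients, and satisfies $A_n(x)=x^{n-1}A_n(1/x)$.

The polynomial $P(C_n;q)=(q-1)^n+(-1)^n(q-1)$ vanishes at $q=0$ and $q=1$. So (1) and (2) give

$$w(C_n;x)=x^2Q_n(x),\qquad Q_n(x)=A_n(x)+(-1)^n(1-x)^{n-1}. \tag{3}$$

The terms in $x^{n-1}$ cancel, so $\deg Q_n\le n-2$.

Put $g_n(x)=A_n(-x)/(1+x)^{n+1}$. By (2),

$$g_n(0)=1,\qquad g_{n+1}=(xg_n)'. \tag{4}$$

**Lemma 1.** *Let $n\ge7$ and $k=\lfloor (n-1)/2\rfloor$. There are points $0=x_0<x_1<\dots<x_k\le1$, with $x_k=1$ exactly when $n$ is odd, such that $(-1)^jg_n(x_j)\ge1$ for all $j$.*

*Proof.* We first consider the endpoint $1$. Since $g_1=(1+x)^{-2}$, (4) shows that $e^sg_n(e^s)$ is the $n$th derivative of $\frac12\tanh(s/2)$. This gives Euler's formula

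$$(-1)^kg_{2k+1}(1)=T_{2k+1}/4^{k+1},\qquad\text{where } T_n=\tan^{(n)}(0)\ge0 .$$

Leibniz's rule applied to $\tan'=1+\tan^2$ gives $T_{n+2}\ge(n+1)T_n$. Since $T_7=272>4^4$, we obtain

$$(-1)^kg_{2k+1}(1)>1\qquad(k\ge3). \tag{5}$$

Now we use induction on $n$. For $n=7$ take the points $0,\frac1{20},\frac13,1$. From

$$A_7(x)=1+120x+1191x^2+2416x^3+1191x^4+120x^5+x^6,$$

the values of $g_7$ at these points are $1,\ -1.56\ldots,\ 1.80\ldots,\ -\frac{17}{16}$.

Suppose that $x_0,\dots,x_k$ work for $n$. For $1\le j\le k$, the mean value theorem applied to $xg_n(x)$ gives a point $\xi_j\in(x_{j-1},x_j)$ with

$$(-1)^jg_{n+1}(\xi_j)=\frac{x_j(-1)^jg_n(x_j)+x_{j-1}(-1)^{j-1}g_n(x_{j-1})}{x_j-x_{j-1}}\ge\frac{x_j+x_{j-1}}{x_j-x_{j-1}}\ge1 .$$

If $n+1$ is even, the points $0,\xi_1,\dots,\xi_k$ work for $n+1$. If $n+1$ is odd, then $n+1=2(k+1)+1$, and by (5) we may append the point $1$. ∎

**Proof of Theorem A.** Since $A_5=1+26x+66x^2+26x^3+x^4$, we have $Q_5=30x(1+x)^2$. This proves the first assertion.

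Let $n\ge6$ and $k=\lfloor(n-1)/2\rfloor$, and put

$$h_n(x)=(1+x)^2g_n(x)=\frac{A_n(-x)}{(1+x)^{n-1}}.$$

There are points $0<x_1<\dots<x_k\le1$, with $x_k=1$ exactly when $n$ is odd, such that $(-1)^jh_n(x_j)>1$. For $n\ge7$ this follows from Lemma 1. For $n=6$, the formula $A_6=1+57x+302x^2+302x^3+57x^4+x^5$ gives $h_6(\frac19)=-\frac{742}{625}$ and $h_6(\frac12)=\frac{49}{27}$.

The $x_j$ and their reciprocals form $n-2$ distinct positive points $y_1<\dots<y_{n-2}$, where $y_j=x_j$ and $y_{n-1-j}=1/x_j$ for $1\le j\le k$. Since $h_n(1/x)=(-1)^{n-1}h_n(x)$, we have $(-1)^jh_n(y_j)>1$ for all $j$. Therefore

$$Q_n(-y_j)=(1+y_j)^{n-1}\bigl(h_n(y_j)+(-1)^n\bigr)$$

has sign $(-1)^j$. So $Q_n$ has $n-3$ distinct zeros in $(-y_{n-2},-y_1)$.

If $n$ is odd, then $Q_n(0)=0$. If $n$ is even, then $Q_n(-y_1)<0<2=Q_n(0)$, so there is a further zero in $(-y_1,0)$. In both cases we have found $n-2$ distinct zeros. As $\deg Q_n\le n-2$, these are all the zeros of $Q_n$, and they are simple. The theorem now follows from (3). ∎

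## 3. Complete cutsets

Let $U\subset\mathbb C$ be an open half-plane containing $1$. Call a rational function *$U$-good* if it has the form

$$\frac{B(u,v)}{(v-u)^N},$$

where $B$ is a homogeneous complex polynomial of degree less than $N$ and $B(x,1)\ne0$ for all $x\in U$.

**Lemma 2.** *Let $\alpha,\beta\in\mathbb C$ satisfy $\alpha+\beta x\ne0$ for all $x\in U$. Then $D=\alpha\partial_u-\beta\partial_v$ maps $U$-good functions to $U$-good functions.*

*Proof.* Let $B/(v-u)^N$ be $U$-good and let $e=\deg B$. Then

$$D\frac{B}{(v-u)^N}=\frac{\widetilde B}{(v-u)^{N+1}},\qquad \widetilde B=(v-u)DB+N(\alpha+\beta)B .$$

The polynomial $\widetilde B$ is again homogeneous of degree $e$. We must show that $\widetilde B(x,1)\neq0$ for $x\in U$.

Factor $B$ as a constant times a product of linear forms $\ell_1\cdots\ell_e$, and put $\ell_0=\beta u+\alpha v$. Every linear form $\ell$ satisfies

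$$(v-u)D\ell+(\alpha+\beta)\ell=\ell(1,1)\,\ell_0,$$

as one checks for $\ell=u$ and $\ell=v$. Since $DB/B=\sum_{j=1}^e D\ell_j/\ell_j$, it follows that

$$\frac{\widetilde B}{\ell_0B}=(N-e)\frac{\ell_0(1,1)}{\ell_0}+\sum_{j=1}^e\frac{\ell_j(1,1)}{\ell_j}. \tag{6}$$

Fix $x\in U$ and evaluate at $(u,v)=(x,1)$. For $0\le j\le e$, the polynomial $\ell_j(\,\cdot\,,1)$ has no zero in $U$. So each fraction $\ell_j(1,1)/\ell_j(x,1)$ belongs to the set

$$\Delta=\Bigl\{\frac{1-r}{x-r}\ :\ r\in(\mathbb C\cup\{\infty\})\setminus U\Bigr\},$$

where $r=\infty$ gives the value $1$.

If $x=1$, then $\Delta=\{1\}$. Otherwise $\Delta$ is a closed disc, because it is the image of a closed half-plane (with $\infty$) under a Möbius map whose pole $x$ lies outside that half-plane. In both cases $\Delta$ is convex. Also $0\notin\Delta$, because $1\in U$. The right side of (6) is a positive linear combination of points of $\Delta$, so it is nonzero. ∎

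**Proof of Theorem B.** Let $G$ and $H$ have $m+d$ and $m+e$ vertices. Write $t^{\underline i}$ and $t^{\overline i}$ for the falling and rising factorials.

*Step 1: Setup.* Every $w$-polynomial is positive on $(0,\infty)$. For $x<1$ this is clear from (1). For $x\ge1$ it follows by induction on the number of edges. Indeed, an edgeless graph has $w$-polynomial $xA_n(x)$ (or $1$ if $n=0$), and deletion–contraction of an edge $\varepsilon$ gives

$$w(G;x)=w(G-\varepsilon;x)+(x-1)\,w(G/\varepsilon;x).$$

Hence the zeros of $w(G;x)$ and $w(H;x)$ lie in $(-\infty,0]$. Both polynomials are divisible by $x^m$, since both graphs need at least $m$ colours. So we can write

$$\frac{w(G;x)}{x^m}=\sum_{i=0}^dc_ix^i=c\prod_{j=1}^d(a_jx+b_j),$$

with $c>0$, $a_j,b_j\ge0$ and $a_j+b_j>0$. For $H$, define

$$\Psi(u,v)=\sum_{q\ge m}P(H;q)\,u^{q-m}v^{-q-1}=\frac{B(u,v)}{(v-u)^{m+e+1}}. \tag{7}$$

The series converges for $|u|<|v|$. By (1), $B$ is the homogeneous polynomial of degree $e$ with $B(x,1)=w(H;x)/x^m$.

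*Step 2: An identity.* Let $q\ge m$. Comparing coefficients in (1) gives $P(G;q)=\sum_i c_i\binom{q+d-i}{m+d}$. Equivalently,

$$(m+d)!\,\frac{P(G;q)}{q^{\underline m}}=\sum_{i=0}^dc_i\,(q-m)^{\underline i}\,(q+1)^{\overline{d-i}}. \tag{8}$$

The same products arise from differentiation. For a constant $z$,

$$(z\partial_u)^i(-\partial_v)^{d-i}\,u^{q-m}v^{-q-1}\Big|_{(u,v)=(z,1)}=(q-m)^{\underline i}\,(q+1)^{\overline{d-i}}\,z^{q-m}.$$

Each proper $q$-colouring of $K_m$ extends to $G$ in $P(G;q)/q^{\underline m}$ ways, so $P(G\cup H;q)=P(H;q)P(G;q)/q^{\underline m}$. Now apply the constant-coefficient operator

$$\sum_{i=0}^dc_i(z\partial_u)^i(-\partial_v)^{d-i}=c\prod_{j=1}^d(a_jz\,\partial_u-b_j\,\partial_v)$$

to (7) term by term, and evaluate at $(z,1)$ with $0<|z|<1$. By (8), the result is $(m+d)!\sum_{q\ge m}P(G\cup H;q)z^{q-m}$. That is,

$$c\,\Bigl[\,\prod_{j=1}^d(a_jz\,\partial_u-b_j\,\partial_v)\,\Psi\Bigr](z,1)=\frac{(m+d)!\;w(G\cup H;z)}{z^m(1-z)^{m+d+e+1}}. \tag{9}$$

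Both sides are rational functions of $z$, so (9) holds for all complex $z\ne0,1$.

*Step 3: No nonreal zeros.* Fix a nonreal $z$. Choose an open half-plane $U$ that contains $1$ and $z$ and whose boundary passes through $0$. Then $U$ is disjoint from $(-\infty,0]$, so $\Psi$ is $U$-good.

For $x\in U$, the point $a_jz+b_jx$ lies in $U$ and is therefore nonzero. So Lemma 2 applies to each factor in (9), and the function in brackets is $U$-good. In particular it does not vanish at $(z,1)$. Hence $w(G\cup H;z)\ne0$. ∎

**Remark (real weights).** The same argument proves the theorem of Cheng and Xin [7, Theorem 1.1], and hence Wagner's theorem. For $\lambda>0$ and a nonzero real polynomial $f$, let

$$W_f(x)=(1-x)^{\lambda+\deg f}\sum_{k\ge0}\frac{\lambda^{\overline k}}{k!}f(k)x^k .$$

Their theorem states that if $W_f$ and $W_g$ have only real nonpositive zeros, then so does $W_{fg}$.

Let $d=\deg f$, $e=\deg g$ and $W_f=\sum_{i=0}^d c_ix^i$. Near $(u,v)=(0,1)$, replace (7) by

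$$\Psi=\sum_{k\ge0}\frac{\lambda^{\overline k}}{k!}g(k)u^kv^{-k-\lambda}=\frac{v^eW_g(u/v)}{(v-u)^{e+\lambda}}.$$

Formula (8) becomes $\lambda^{\overline d}f(k)=\sum_i c_i\,k^{\underline i}(k+\lambda)^{\overline{d-i}}$. So, as in Step 2, the numerator of $\sum_i c_i(z\partial_u)^i(-\partial_v)^{d-i}\Psi$ over $(v-u)^{d+e+\lambda}$ takes the value $\lambda^{\overline d}W_{fg}(z)$ at $(z,1)$. This holds for small $z$, and hence for all $z$ because both sides are polynomials in $z$. Step 3 then applies to this numerator, since the proof that $\widetilde B(x,1)\ne0$ in Lemma 2 needs only that $N-e$ is a positive real number.
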